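\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Phylogenetic complexity: short proofs]{Short proofs of finite phylogenetic complexity and of cubic generation for $\Z_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Micha{\l}ek proved that the phylogenetic complexity of $\Z_p$ is finite for every prime $p$, and that for $\Z_3$ it equals $3$. We give short, self-contained proofs of both theorems. The first proof applies to every finite abelian group $G$, a generality due to Micha{\l}ek and Ventura, and shows that claw trees with fewer than $4|G|^5$ leaves suffice to bound the complexity. The second is an induction that starts from three leaves and needs no computer.
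\end{abstract}
\maketitle

\section{Introduction}

A group-based model of evolution is given by a tree $T$ and a finite abelian group $G$. In suitable coordinates it is a projective toric variety $X(T,G)$, whose equations are known as phylogenetic invariants. By \cite{SS, Su}, the equations for an arbitrary tree can be assembled from quadrics and from the equations for the claw trees $K_{1,n}$, in which $n$ leaves are joined to a single inner vertex. This led Sturmfels and Sullivant to the following invariant.

\begin{df}[$\psi(n,G)$, $\psi(G)$]
We write $\psi(n,G)$ for the least $k\geq 0$ such that the ideal of $X(K_{1,n},G)$ is generated in degree at most $k$. The \emph{phylogenetic complexity} of $G$ is $\psi(G)=\sup_n\psi(n,G)$.
\end{df}

They showed that $\psi(\Z_2)=2$ and made a general prediction.

\begin{con}[{\cite[Conjecture 29]{SS}}]\label{con}
Every finite abelian group satisfies $\psi(G)\leq |G|$.
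\end{con}

Bounds independent of $n$ were first obtained for equations that define the variety as a set \cite{DE} or as a projective scheme \cite{M13, DB}. For the ideal itself, Micha{\l}ek \cite{M17} proved that $\psi(\Z_p)<\infty$ for $p$ prime and that $\psi(\Z_3)=3$. Micha{\l}ek and Ventura then extended finiteness to all finite abelian groups \cite{MV17}, and proved that $\psi(\Z_2\times\Z_2)=4$ \cite{MV19}. The purpose of this article is to give simpler proofs of the two theorems of \cite{M17}. We obtain the first one for all groups, with an explicit number of leaves.

\begin{thm}\label{thm:finite}
Let $G$ be a finite abelian group of order $q\geq2$. Then
\[
\psi(G)\leq\max\bigl(\{2\}\cup\{\psi(n,G):n<4q^5\}\bigr)<\infty .
\]
In particular, $\psi(\Z_p)$ is finite for every prime $p$.
\end{thm}

As in \cite{M17, MV17}, we encode a binomial by two tables of group elements and try to make the tables agree on two columns, which can then be merged. From \cite{MV17} we also take the distinction between frequent entries and rare ones, called dots, and the way to spread the dots evenly among the rows. The hard step is to find two columns whose dots can be placed in different rows. In \cite{M17} the corresponding step rests on a coloring lemma from \cite{M13}. In \cite{MV17} it is a double induction over nested subdivisions of both tables. We replace it by one greedy choice, Lemma \ref{lem:separate}. This is possible because any modification that leaves two columns untouched is already covered by the induction on $n$, however many rows it involves.

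\begin{thm}\label{thm:z3}
We have $\psi(\Z_3)=3$.
\end{thm}

The proof in \cite{M17} uses computer calculations for $n<7$, followed by a long case analysis that brings a row of one table closer to a row of the other. Our argument is different. We cut both tables into a left and a right part and record only how many rows have each of the three possible sums on the left. One inequality shows that these counts can always be brought closer by a quadratic move. Passing between the values of such a statistic is the strategy behind toric fiber products of higher codimension \cite{EKS, RS}. The inequality is of the kind found in the facet description of the polytope for $\Z_3$ by Dinu and Vodi\v{c}ka \cite{DV}. We use no results from these papers.

The table locates the main step of each proof.

\begin{center}
\begin{tabular}{|p{2.7cm}|p{5.9cm}|p{5.4cm}|}
\hline
statement & earlier proof & this article\\
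\hline
$\psi(\Z_p)<\infty$ & case distinction and a coloring lemma \cite{M17, M13} & one greedy choice, Lemma \ref{lem:separate}\\
\hline
$\psi(G)<\infty$ & nested subdivisions \cite{MV17} & the same lemma\\
\hline
$\psi(\Z_3)=3$ & computation for $n<7$, case analysis for $n\geq7$ \cite{M17} & one inequality, Lemma \ref{lem:count}, and two cases, Proposition \ref{prop:distant}\\
\hline
\end{tabular}
\end{center}

\noindent
Apart from Hilbert's basis theorem and the standard translation of binomial generators into moves, everything we need is proved below. We do not settle Conjecture \ref{con} for any new group.

\section{Definitions}\label{sec:def}

We fix a finite abelian group $G$ of order $q\geq 2$ and put $[n]=\{1,\dots,n\}$.

\begin{df}[Flow, table]
A \emph{flow} is a vector in $G^n$ whose entries add up to $0$. A \emph{table} is a $d\times n$ matrix with entries in $G$. It is a \emph{flow table} if all its rows are flows. The entry of row $r$ in column $l$ is denoted by $r(l)$, and the sum of the row by $\sigma(r)$. For $A\subseteq[n]$, the table formed by the columns of $T$ indexed by $A$ is denoted by $T_A$.
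\end{df}

\begin{df}[Compatibility, rearrangement]
Two tables are \emph{compatible} if one is obtained from the other by permuting the entries within each column. A \emph{rearrangement} of a table is a compatible table in which every row has the same sum as before.
\end{df}

The ideal of $X(K_{1,n},G)$ is the kernel of the homomorphism
\[
\C[x_f:f\in G^n\text{ a flow}]\longrightarrow\C[y_{l,g}:l\in[n],\,g\in G],\qquad x_f\longmapsto\prod_{l=1}^n y_{l,f(l)},
\]
see \cite{SS}. A flow table represents the product of the variables indexed by its rows, and two such monomials have the same image exactly when the tables are compatible.

A \emph{move of degree $k$} replaces $k$ rows of a flow table by $k$ flows that form a compatible table. We write $T\sim_kT'$ if $T$ can be turned into $T'$, up to the order of rows, by moves of degree at most $k$. By the fundamental theorem of Markov bases \cite[Theorem 3.1]{DS}, we have $\psi(n,G)\leq k$ if and only if $T\sim_kT'$ for all compatible flow tables $T,T'$ with $n$ columns.

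\begin{df}[Exchange]
To \emph{exchange} two rows $r,s$ on a set $I$ of columns is to swap $r(l)$ with $s(l)$ for all $l\in I$. The exchange is \emph{neutral} if $\sum_{l\in I}(r(l)-s(l))=0$.
\end{df}

A neutral exchange produces a rearrangement. In a flow table it is a move of degree two.

\begin{exm}
Over $\Z_3$, the rows $(0,1,1,1)$ and $(1,0,0,2)$ are flows. Their exchange on $\{1,3\}$ is neutral and gives $(1,1,0,1)$ and $(0,0,1,2)$. The sums over the first two columns have changed from $1,1$ to $2,0$. Moves with this effect will be used in Section \ref{sec:z3}.
\end{exm}

The next two lemmas are known, and we prove them for completeness. The first appears in \cite{MV17}.

\begin{lemma}\label{lem:zero}
Fix two rows and a set $I$ of columns.
\begin{enumerate}[(1)]
\item If $|I|=q$, the exchange of the rows on some nonempty subset of $I$ is neutral.
\item For any $I$, the exchange is neutral on some $I'\subseteq I$ with $|I\setminus I'|<q$.
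\end{enumerate}
\end{lemma}
\begin{proof}
For (1), two of the $q+1$ partial sums of the differences $r(l)-s(l)$, $l\in I$, coincide. For (2), take a maximal $I'$ on which the exchange is neutral and apply (1).
\end{proof}

The second is the toric fiber product of \cite{SS, Su}, expressed in terms of tables.

\begin{lemma}\label{lem:glue}
Let $k\geq2$ and suppose that $\psi(m,G)\leq k$ for all $m<n$. Let $[n]=A\sqcup B$ with $|A|,|B|\geq2$, and let $T,T'$ be compatible flow tables with $n$ columns. If $T_A$ and $T'_A$ have the same multiset of row sums, then $T\sim_kT'$.
\end{lemma}
\begin{proof}
Reorder the rows of $T'$ so that $T_A$ and $T'_A$ have the same column $c$ of row sums. Then $(T_A\mid -c)$ and $(T'_A\mid -c)$ are compatible flow tables with fewer than $n$ columns, so moves of degree at most $k$ lead from one to the other. By listing the new rows of each move in a suitable order, we may assume that the last column never changes. The same moves can therefore be made in $T$ without touching $T_B$. They turn $T_A$ into $T'_A$, up to a permutation of rows that preserves $c$. This permutation is a product of neutral exchanges on $A$. Hence $T\sim_k(T'_A\mid T_B)$. The same argument applied to $B$ gives $(T'_A\mid T_B)\sim_kT'$.
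\end{proof}

\section{Bounded phylogenetic complexity for abelian groups}\label{sec:finite}

In this section we prove Theorem \ref{thm:finite}. We deduce it from the following proposition, in which the rows need not be flows and no moves are mentioned.

\begin{prop}\label{prop:pair}
Let $U,U'$ be compatible tables with at least $4q^5-2$ columns. Then $U$ and $U'$ have rearrangements that agree on some two columns, up to the order of rows.
\end{prop}

Let $d$ be the number of rows. Adding a constant to one column of both tables does not affect the statement. We may thus assume that in every column no element occurs more often than $0$.

\begin{df}[Frequent elements, dots]
A nonzero element of $G$ is \emph{frequent} if it occurs at least $2q^2d$ times in $U$. Let $H$ be the subgroup generated by the frequent elements. An entry that does not lie in $H$ is a \emph{dot}.
\end{df}

These notions are the same for all tables compatible with $U$, so the three lemmas below apply equally to $U'$. The first says that it is enough to preserve the row sums modulo $H$.

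\begin{lemma}\label{lem:absorb}
Let $V$ be compatible with $U$, and suppose that each row of $V$ has the same sum modulo $H$ as the corresponding row of $U$. Fix two columns $i,j$. Then $V$ can be turned into a rearrangement of $U$ by permuting entries within the other columns.
\end{lemma}
\begin{proof}
The errors in the row sums add up to $0$, and each of them is a sum of frequent elements. So it suffices, given a frequent $g$ and two rows $r,s$, to add $g$ to $\sigma(r)$ and subtract it from $\sigma(s)$ while keeping the other sums.

Ignore the columns $i,j$. The element $g$ still occurs at least $(2q^2-2)d\geq(q^2+q)d$ times, so some row contains it $q^2+q$ times. If this row is not $s$, make a neutral exchange with $s$ as in Lemma \ref{lem:zero}(2). Now $s$ equals $g$ on a set $I$ of $q^2$ columns.

Every column contains at least $d/q$ zeros, so some row $t$ vanishes on $q$ columns of $I$. Clearly $t\neq s$. If $t\neq r$, make a neutral exchange of $t$ and $r$ on a nonempty subset of these columns, by Lemma \ref{lem:zero}(1). Now there is a column $l$ with $r(l)=0$ and $s(l)=g$. Swap these two entries.
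\end{proof}

Put $w=2q^3$. The following balancing argument comes from \cite{MV17}.

\begin{lemma}\label{lem:balance}
Some rearrangement of $U$ has at most $w$ dots in each row.
\end{lemma}
\begin{proof}
Let $w_r$ be the number of dots in row $r$, and choose a rearrangement that minimizes $\sum_r w_r^2$. There are at most $(q-1)\cdot2q^2d\leq(w-q)d$ dots in total, so $w_s\leq w-q$ for some row $s$. If $w_r>w$, there are $q$ columns in which $r$ has a dot and $s$ does not. By Lemma \ref{lem:zero}(1), a neutral exchange passes $e$ dots from $r$ to $s$, where $1\leq e\leq q<w_r-w_s$. This decreases the sum of squares, a contradiction.
\end{proof}

We now choose the two columns. For each $a\in G\setminus H$, let $R_a$ be a set of $2qw=4q^4$ columns in which $a$ occurs most often, with ties broken arbitrarily. These sets may overlap. Together they contain at most $4q^4(q-1)\leq4q^5-4$ columns, so we can fix two columns $i,j$ that belong to none of them. The same choices serve for $U$ and $U'$.

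\begin{lemma}\label{lem:separate}
There is a table $V$, compatible with $U$ and with the same row sums modulo $H$, in which no row has dots in both columns $i$ and $j$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:balance} we may assume that each row of $U$ has at most $w$ dots. For $a\notin H$, let $m(a)$ be the larger of the numbers of occurrences of $a$ in column $i$ and in column $j$. Every column of $R_a$ contains $a$ at least $m(a)$ times.

Go through the dots of columns $i$ and $j$, ordered so that $m$ of their values does not decrease. For a dot with value $a$ in row $r$ we choose a \emph{partner}. This is an occurrence of $a$, in a row $s$ and a column $l\in R_a$, such that:
\begin{enumerate}[(1)]
\item $r(l)$ is not a dot, and $l$ is not the column of the partner of an earlier dot from row $r$;
\item the row $s$ contains no earlier partner.
\end{enumerate}
Let us check that a partner exists. Row $r$ has at most $w-1$ dots in $R_a$ and at most one earlier dot, so (1) excludes at most $w$ columns. The remaining columns of $R_a$ contain $a$ at least $(2q-1)w\,m(a)$ times. By our ordering there are at most $2(q-1)m(a)$ earlier partners. Each of their rows has at most $w$ dots, so (2) excludes at most $2(q-1)w\,m(a)$ of these occurrences. As $m(a)\geq1$, some occurrence is left.

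Now make the following changes simultaneously. For each dot in position $(r,c)$, $c\in\{i,j\}$, with partner in position $(s,l)$, move the dot from $(r,c)$ to $(s,c)$, and swap the entries in positions $(r,l)$ and $(s,l)$. Fill the remaining places of each of the columns $i,j$ with its other entries, in any order.

The swaps involve pairwise distinct positions: the positions $(s,l)$ hold dots and are distinct by (2), while the positions $(r,l)$ hold no dots and are distinct by (1). By (2), the dots of columns $i,j$ land in pairwise distinct rows. Finally, for a dot with value $a$, row $r$ loses an $a$ in column $c$ and gains one in column $l$, and row $s$ does the opposite. So every row keeps its multiset of dots, and hence its sum modulo $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Let $V,V'$ be the tables that Lemma \ref{lem:separate} gives for $U,U'$. They are compatible, and in each of them the dots of columns $i,j$ lie in distinct rows. Hence, after reordering the rows of $V'$ and $U'$ in the same way, $V$ and $V'$ have the same dots in the same positions of these two columns. The other entries of the two columns lie in $H$. By permuting them in $V'$ we make $V'_{\{i,j\}}=V_{\{i,j\}}$, without changing any row sum modulo $H$. It remains to apply Lemma \ref{lem:absorb} to $V$ and to $V'$.
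\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $k$ be the maximum in the statement. It is finite by Hilbert's basis theorem. We show that $\psi(n,G)\leq k$ by induction on $n$, and we may assume that $n\geq4q^5$. Let $T,T'$ be compatible flow tables with $n$ columns. Keep their first two columns and apply Proposition \ref{prop:pair} to the rest. We obtain flow tables $S,S'$ that agree on two columns $i,j$ up to the order of rows. Lemma \ref{lem:glue}, used with $A=\{1,2\}$, then $A=\{i,j\}$, and again $A=\{1,2\}$, gives
\[
T\sim_kS\sim_kS'\sim_kT'.\qedhere
\]
\end{proof}

\section{The phylogenetic complexity of $\Z_3$}\label{sec:z3}

From now on $G=\Z_3$, and our aim is Theorem \ref{thm:z3}. The proof is an induction on $n$. It relies on Lemma \ref{lem:glue} and is independent of Section \ref{sec:finite}.

\subsection{Suppose $n\leq3$}
For $n\leq2$ a flow is determined by its first entry, so the ideal is zero. The case $n=3$ is known from \cite{SS} and is easily done by hand.

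\begin{lemma}\label{lem:tripod}
We have $\psi(3,\Z_3)=3$.
\end{lemma}
\begin{proof}
Identify the flow $(a,b,-a-b)$ with the point $(a,b)$ of the affine plane $\Z_3^2$. The line $b-a=c$ is the table
\[
L_c=\{(a,\,a+c,\,a+2c):a\in\Z_3\}.
\]
Each column of $L_c$ contains every element once, so $L_0,L_1,L_2$ are compatible.

Given compatible flow tables $T,T'$, let $x(p)$ be the multiplicity of the flow $p$ in $T$ minus its multiplicity in $T'$. Compatibility says that $x$ adds up to zero on each line on which $a$, $b$ or $a+b$ is constant, and hence on the whole plane. The four lines through $p$ cover $p$ four times and every other point once. Therefore $3x(p)$ is the sum of $x$ over the line $L_c$ through $p$, and $x$ is constant on each $L_c$.

If $x\neq0$, then $x$ is positive on some $L_c$ and negative on some $L_{c'}$. Replacing $L_c$ by $L_{c'}$ in $T$ is a cubic move that decreases $\sum_p|x(p)|$. Thus $T\sim_3T'$. We also see that $x\neq0$ requires at least three rows. So moves of degree two only reorder rows, and $L_0\not\sim_2L_1$.
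\end{proof}

\subsection{Distant rows}
We call two rows \emph{distant} if they differ in at least two columns. The subset sums of any two nonzero elements of $\Z_3$ cover the whole group. Hence:
\begin{equation}\label{eq:shift}
\text{an exchange of two distant rows can add any element to the sum of the first.}
\end{equation}

Let $U,U'$ be compatible tables, whose rows need not be flows. For $g\in\Z_3$, let $\Delta_g$ be the number of rows with sum $g$ in $U'$ minus the number of such rows in $U$. The tables have the same number of rows and the same total sum. Thus $\Delta_0+\Delta_1+\Delta_2=0$ and $3\mid\Delta_1+2\Delta_2$, which gives
\begin{equation}\label{eq:cong}
\Delta_0\equiv\Delta_1\equiv\Delta_2\pmod 3.
\end{equation}

\begin{lemma}\label{lem:count}
Suppose that $\Delta_0>\Delta_1$, and let $u$ be a row of $U$ with sum $1$. Then either $u$ is distant from a row of $U$ with sum $2$, or some neutral exchange in $U$ changes $u$. The same holds with $1$ and $2$ interchanged.
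\end{lemma}
\begin{proof}
Let $\langle g\rangle\in\{0,1,2\}$ be the integer representing $g\in\Z_3$. For every vector $t$ we have
\begin{equation}\label{eq:height}
h(t):=\sum_l\langle t(l)-u(l)\rangle\ \geq\ \langle\sigma(t)-1\rangle,
\end{equation}
and equality holds if $h(t)\leq2$.

Assume that both alternatives fail, and let $t$ be a row of $U$. No nonempty family of nonzero entries of $t-u$ adds up to zero. So the nonzero entries form one of the multisets $\emptyset$, $\{1\}$, $\{2\}$, $\{1,1\}$, $\{2,2\}$. In the last case $t$ would have sum $2$ and be distant from $u$. Hence $h(t)\leq2$, and \eqref{eq:height} is an equality for all rows of $U$. The total of $h$ over the rows of a table depends only on the multisets of entries of its columns. Therefore
\[
\sum_{t\in U}\langle\sigma(t)-1\rangle=\sum_{t\in U}h(t)=\sum_{t\in U'}h(t)\geq\sum_{t\in U'}\langle\sigma(t)-1\rangle .
\]
This says that $0\geq2\Delta_0+\Delta_2=\Delta_0-\Delta_1$, a contradiction. For the last assertion multiply both tables by $-1$.
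\end{proof}

\begin{prop}\label{prop:distant}
Suppose that $\Delta_0>0$, $\Delta_1<0$ and $\Delta_2\leq0$. Put $\beta=2$ if $U$ has a row with sum $2$, and $\beta=1$ otherwise. Then some rearrangement of $U$ has two distant rows with sums $1$ and $\beta$.
\end{prop}
\begin{proof}
As $\Delta_1<0$, there is a row $u$ of $U$ with sum $1$.

\smallskip
\textbf{Case 1)} $\beta=1$. Here $\Delta_2=0$, so $\Delta_1\leq-3$ by \eqref{eq:cong}, and $U$ has at least three rows with sum $1$. By Lemma \ref{lem:count}, a neutral exchange turns $u$ into some $u'\neq u$. Some row $v$ with sum $1$ takes no part in this exchange. It differs from $u$ or from $u'$, and different vectors with the same sum are distant.

\smallskip
\textbf{Case 2)} $\beta=2$. Let $v$ be a row of $U$ with sum $2$, and suppose that the claim fails. Then in every rearrangement of $U$, a row with sum $2$ minus a row with sum $1$ is one of the standard basis vectors $e_1,e_2,\dots$. Write $v-u=e_l$.

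By Lemma \ref{lem:count}, a neutral exchange with some row $t$ turns $u$ into $u'\neq u$, and a neutral exchange with some row $t'$ turns $v$ into $v'\neq v$. A neutral exchange between $u$ and $v$ changes nothing, so neither $t$ nor $t'$ is one of the rows $u,v$. Thus $u'$ and $v$ are rows of one rearrangement, and so are $u$ and $v'$. It follows that
\[
u'=v-e_b,\qquad v'=u+e_a\qquad\text{for some }a,b\neq l.
\]
In particular $u'(l)=v(l)\neq u(l)$. This entry of $u'$ must have come from $t$, so $t(l)=v(l)$. In the same way $t'(l)=u(l)$. Hence $t\neq t'$, and we can make both exchanges at once. The resulting rearrangement contains $u'$ and $v'$. But $v'-u'=e_a+e_b-e_l$ has the entry $-1$ in column $l$, so it is not a standard basis vector. This is a contradiction.
\end{proof}

\subsection{Suppose $n\geq4$}
We assume that $\psi(m,\Z_3)\leq3$ for all $m<n$. Let $T,T'$ be compatible flow tables with $n$ columns. Put $A=\{1,2\}$ and $B=\{3,\dots,n\}$, and let $\Delta=(\Delta_0,\Delta_1,\Delta_2)$ be defined by the pair $T_A,T'_A$. We prove that $T\sim_3T'$ by induction on $|\Delta|=|\Delta_0|+|\Delta_1|+|\Delta_2|$. The case $\Delta=0$ is Lemma \ref{lem:glue}.

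Let $\Delta\neq0$. After interchanging $T$ and $T'$ if necessary, exactly one $\Delta_g$ is positive. By adding a constant to the first column of both tables and subtracting it from the last, we make this $\Delta_0$. After multiplying both tables by $-1$ if necessary, we have $\Delta_1<0$. These operations preserve flows, moves and $|\Delta|$. We now have $\Delta_2\leq0$, and also $\Delta_0\geq2$, because $\Delta=(1,-1,0)$ is excluded by \eqref{eq:cong}.

The table $-T_B$ has the same row sums as $T_A$, and $-T'_B$ has the same row sums as $T'_A$. So Proposition \ref{prop:distant} applies, with the same $\beta$, to both pairs $T_A,T'_A$ and $-T_B,-T'_B$. Replace $T_A$ and $T_B$ by the rearrangements obtained in this way. By permuting rows of $T_B$ that have equal sums, we can put the two distant rows in the same positions on both sides. By Lemma \ref{lem:glue}, none of this changes the class of $T$ under $\sim_3$.

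The table $T$ now has two rows that are distant on $A$, where their sums are $1$ and $\beta$, and distant on $B$, where their sums are $-1$ and $-\beta$. By \eqref{eq:shift}, an exchange on a subset of $A$ changes the first pair of sums to $0,\beta+1$, and an exchange on a subset of $B$ changes the second pair to $0,-\beta-1$. Together they form a move of degree two. It replaces $\Delta$ by
\[
(\Delta_0-2,\ \Delta_1+1,\ \Delta_2+1)\quad\text{if }\beta=2,\qquad
(\Delta_0-1,\ \Delta_1+2,\ \Delta_2-1)\quad\text{if }\beta=1.
\]
Recall that $\Delta_0\geq2$ and $\Delta_1\leq-1$, and that $\Delta_1\leq-3$ if $\beta=1$. So in both cases $|\Delta_0|+|\Delta_1|$ drops by $3$, while $|\Delta_2|$ grows by at most $1$. By induction, $T\sim_3T'$.

Hence $\psi(n,\Z_3)\leq3$ for all $n$. Together with Lemma \ref{lem:tripod}, this proves Theorem \ref{thm:z3}.\hfill$\square$

\end{document}
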